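# Linear deformations of the matrix product: a short proof of the Odesskii–Sokolov correspondence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Odesskii and Sokolov proved that associative products compatible with matrix multiplication correspond bijectively to non-degenerate representations of $M$-structures. We give a short, self-contained proof. Written in terms of commutators, the associator of such a product has three terms. The $M$-structure is then obtained as a quotient of a free bimodule, so no identities between structure constants have to be checked. We also prove the two companion results, on the Yang–Baxter equation and on affine Dynkin quivers.

## 1. Introduction

We work over $\mathbb C$. A product $\circ$ on an associative algebra is *compatible* if $x\bullet_\lambda y=xy+\lambda\,x\circ y$ is associative for every $\lambda$. Algebras, modules and homomorphisms are unital, but $\circ$ need not have a unit. In Sections 1–3, repeated indices $i,j,l$ are summed from $1$ to $p$.

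### Definitions

A *weak $M$-structure* [OS1, OS2] consists of a finite-dimensional space $\mathcal L$ with a non-degenerate symmetric bilinear form, two isotropic subspaces $\mathcal A,\mathcal B$, each carrying an associative product, and a $(\mathcal B,\mathcal A)$-bimodule structure on $\mathcal L$. The axioms are as follows.

- **(M1)** $\mathcal A$ and $\mathcal B$ have the same unit $1$, and $\dim(\mathcal A\cap\mathcal B)=\dim\mathcal L/(\mathcal A+\mathcal B)=1$.
- **(M2)** The actions of $\mathcal A$ and $\mathcal B$ on $\mathcal L$ extend their products.
- **(M3)** $(v\alpha,\alpha')=(v,\alpha\alpha')$ and $(\beta',\beta v)=(\beta'\beta,v)$.

Here and below $v\in\mathcal L$, $\alpha,\alpha'\in\mathcal A$ and $\beta,\beta'\in\mathcal B$.

By (M1), $\dim\mathcal A+\dim\mathcal B=\dim\mathcal L$. Hence $\mathcal A^\perp=\mathcal A$, $\mathcal B^\perp=\mathcal B$, and the spaces $\mathcal A/\mathbb C1$ and $\mathcal B/\mathbb C1$ are dual. Choose bases $1,A_1,\dots,A_p$ of $\mathcal A$ and $1,B^1,\dots,B^p$ of $\mathcal B$ with $(B^i,A_j)=\delta^i_j$. There is a unique isotropic vector $C$ orthogonal to all $A_i,B^i$ with $(1,C)=1$. We call $1,A_i,B^i,C$ an *adapted basis*. In it,

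$$v=(v,C)1+(v,B^l)A_l+(v,A_l)B^l+(v,1)C. \tag{1}$$

The algebra $U(\mathcal L)$ is generated by the vector space $\mathcal L$, with relations $\beta\cdot v=\beta v$ and $v\cdot\alpha=v\alpha$. A weak $M$-structure is an *$M$-structure* if

$$K=A_iB^i+C$$

is central in $U(\mathcal L)$. This is the precise definition from [OS1, §2.2]. In [OS2, §3] it is recalled as the existence of a quadratic central element, whose form is then recorded in Theorem 3.1.

Two adapted bases differ by dual linear substitutions of the $A_i$ and $B^i$, by shifts $A_i\mapsto A_i+u_i$, $C\mapsto C-u_iB^i$ with $u_i\in\mathbb C$, and by the analogous shifts of the $B^i$. None of these changes $K$ or formula (2) below.

A representation $\rho$ of $U(\mathcal L)$ is *non-degenerate* if it is injective on $\mathcal A$ and on $\mathcal B$. It need not be injective on $\mathcal L$. Pairs $(\mathcal L,\rho)$ and $(\mathcal L',\rho')$ are *isomorphic* if $\rho=\rho'\theta$ for some isomorphism $\theta:\mathcal L\to\mathcal L'$ of $M$-structures.

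### The theorem

**Theorem 1** (Odesskii–Sokolov).

**(a)** *Let $\mathcal L$ be an $M$-structure and $\rho:U(\mathcal L)\to D$ a homomorphism of algebras. Let $a_i,b^i,c,k$ be the images of $A_i,B^i,C,K$. Then*

$$x\circ y=xky+[a_i,x][b^i,y] \tag{2}$$

*is a compatible product on $D$.*

**(b)** *For $D=\mathrm{Mat}_N$, this gives a bijection from isomorphism classes of pairs $(\mathcal L,\rho)$ with $\rho$ non-degenerate onto the set of all compatible products.*

Expanding the commutators turns (2) into the formula used by Odesskii and Sokolov:

$$x\circ y=R(x)y+xR(y)-R(xy),\qquad R(x)=a_ixb^i+cx. \tag{3}$$

Thus Theorem 1 contains [OS2, Theorems 3.2 and 3.4]. Our construction of $\mathcal L$ starts from any expression with $p$ minimal, so it also gives [OS2, Theorem 3.3].

### The previous proof, and what is new

The correspondence is the central classification statement of [OS2], which refers to [OS1, §2] for its proof. That is the only proof I know of. It expands the associator of (3) into 22 terms and extracts five families of relations, involving five tensors of structure constants. It then derives seven families of identities among those tensors. Finally it computes a presentation of $U(\mathcal L)$, with three further tensors, and matches the two descriptions. Several verifications, including the reversibility of the extraction, are left to the reader.

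The proof below replaces this with three observations.

1. In the form (2), the associator is a single three-term tensor (Lemma 2). It serves for both directions of the theorem.
2. The bimodule $\mathcal L$ is a quotient of $\mathcal B\otimes\mathcal A$. The bimodule axioms are therefore automatic, and the seven families of identities are never needed.
3. In every weak $M$-structure, $[K,\mathcal A]\subset\mathcal A$ and $[K,\mathcal B]\subset\mathcal B$. So the centrality of $K$ can be read off from one non-degenerate representation.

The proof occupies Sections 2 and 3 and uses only linear algebra. The idea of taking a shortest expression for a tensor is retained from [OS1]. The special product $[a,x][b,y]$ on $\mathrm{Mat}_2$ appears there as Example 1.2.

Sections 4 and 5 prove the other two results announced in the abstract of [OS2]. There I follow the original arguments in outline and supply two steps that [OS2] only asserts: the existence of a meromorphic trivialization for $\mathrm{Mat}_N$, and the minimality of the imaginary root. The explicit examples of [OS2] are not rederived.

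## 2. The associator, and proof of Theorem 1(a)

For an algebra $D$, put $\bar D=D/\mathbb C1$. A tensor in $\bar D^{\otimes n}$ defines an $n$-linear map on $D$ by

$$\Phi(u_1\otimes\dots\otimes u_n)(x_1,\dots,x_n)=[u_1,x_1]\cdots[u_n,x_n].$$

**Lemma 2.** *Let $k,a_i,b^i\in D$, where $k$ commutes with all $a_i$ and $b^i$. Put $c=k-a_ib^i$ and define $\circ$ by (2). Then*

$$(x\circ y)\circ z-x\circ(y\circ z)=\Phi(Y)(x,y,z),$$

*where*

$$Y=a_ja_l\otimes b^l\otimes b^j+a_i\otimes a_l\otimes b^lb^i-a_i\otimes(b^ia_j-\delta^i_jc)\otimes b^j\in\bar D^{\otimes3}.$$

Apart from the term with $c$, this is Aguiar's associative Yang–Baxter expression [Ag] for $a_i\otimes b^i$, taken modulo scalars.

*Proof.* Expand the associator by the Leibniz rule. The terms $xkykz$, $[a_i,x][b^i,y]kz$ and $xk[a_j,y][b^j,z]$ cancel. By the Jacobi identity, what remains is

$$\begin{aligned}
&[a_j,[a_i,x]]\,[b^i,y]\,[b^j,z]-[a_i,x]\,[a_j,y]\,[b^i,[b^j,z]]\\
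&\qquad+[a_i,x]\,\big[[a_j,b^i]+\delta^i_jk,\;y\big]\,[b^j,z].
\end{aligned}\tag{4}$$

In the first line substitute

$$\begin{aligned}
[a_j,[a_i,x]]&=[a_ja_i,x]-[a_i,x]a_j-[a_j,x]a_i,\\
-[b^i,[b^j,z]]&=[b^jb^i,z]-b^i[b^j,z]-b^j[b^i,z].
\end{aligned}$$

The first terms on the right give the first two terms of $Y$. By the Leibniz rule, the second terms combine to $-[a_i,x][a_jb^i,y][b^j,z]$. The third terms, after exchanging $i$ and $j$ in one of them, combine to $-[a_i,x][a_jb^j,y][b^i,z]$. Adding these two expressions to the second line of (4) gives the last term of $Y$. ∎

Now suppose that $a_i,b^i,c$ are the images of $A_i,B^i,C$ under a linear map $\rho:\mathcal L\to D$ that is a homomorphism on $\mathcal A$ and on $\mathcal B$. By (1), modulo scalars,

$$a_ja_l\equiv(B^i,A_jA_l)\,a_i,\qquad b^lb^i\equiv(B^lB^i,A_j)\,b^j.$$

Therefore

$$\begin{gathered}
Y=a_i\otimes\big(\rho(P^i_j)-b^ia_j\big)\otimes b^j,\\
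\text{where}\quad P^i_j=(B^lB^i,A_j)A_l+(B^i,A_jA_l)B^l+\delta^i_jC.
\end{gathered}\tag{5}$$

This identity uses only the form and the two algebras, not the bimodule structure.

*Proof of Theorem 1(a).* By (1) and (M3), the vector $B^iA_j=B^i\cdot1\cdot A_j\in\mathcal L$ equals $P^i_j$ modulo $\mathbb C1$. So $Y=0$ by (5). Since $K$ is central, Lemma 2 applies and shows that $\circ$ is associative.

It remains to check the coefficient of $\lambda$ in the associator of $\bullet_\lambda$. It vanishes exactly when

$$(x\circ y)z+(xy)\circ z=x\circ(yz)+x(y\circ z). \tag{6}$$

By (3), both sides equal $R(x)yz+xR(y)z+xyR(z)-R(xyz)$. ∎

## 3. Proof of Theorem 1(b)

Let $E=\mathrm{Mat}_N$. Evaluating on matrix units $e_{st}$ shows that

$$u_0\otimes\dots\otimes u_n\longmapsto\big((x_1,\dots,x_n)\mapsto u_0x_1u_1\cdots x_nu_n\big) \tag{7}$$

identifies $E^{\otimes(n+1)}$ with the space of $n$-linear maps on $E$. It follows that **$\Phi$ is injective on $\bar E^{\otimes n}$**. Indeed, take the tensor corresponding to $\Phi(T)$ under (7) and reduce its first $n$ factors modulo scalars. The result is $T\otimes1$.

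Fix a compatible product $\circ$ on $E$. We construct a pair $(\mathcal L,\rho)$ that gives $\circ$, and show that it is unique.

### Step 1. The product has the form (2)

We use the standard averaging argument for Hochschild cocycles. Put $R(y)=\sum_se_{s1}(e_{1s}\circ y)$. In (6) take $x=e_{1s}$, multiply on the left by $e_{s1}$, and sum over $s$. Since $\sum_se_{s1}\otimes e_{1s}y=\sum_sye_{s1}\otimes e_{1s}$, we get

$$y\circ z=R(y)z+yR(z)-R(yz).$$

By (7), $R$ is a sum of maps $x\mapsto uxw$. Each contributes $xuwy+[u,x][w,y]$ to $x\circ y$. So $\circ$ has the form (2).

Both $k=1\circ1$ and the tensor $a_i\otimes b^i\in\bar E^{\otimes2}$ are determined by $\circ$, the latter because $\Phi$ is injective. Fix a shortest expression for this tensor. Then $1,a_1,\dots,a_p$ are linearly independent, and so are $1,b^1,\dots,b^p$. Put $c=k-a_ib^i$.

### Step 2. The algebras $\mathcal A$ and $\mathcal B$

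Associativity gives

$$0=(1\circ y)\circ z-1\circ(y\circ z)=[a_i,k]\,y\,[b^i,z].$$

By (7), this says $[a_i,k]\otimes(b^i\otimes1-1\otimes b^i)=0$. Reducing the middle factor modulo scalars gives $[a_i,k]=0$ for every $i$. In the same way, $(x\circ y)\circ1=x\circ(y\circ1)$ gives $[b^i,k]=0$.

Lemma 2 now applies, and the injectivity of $\Phi$ gives $Y=0$. Reduce the first factor of $Y$ modulo $\operatorname{span}(1,a_i)$. Only $a_ja_l\otimes b^l\otimes b^j$ survives, and the tensors $b^l\otimes b^j$ are independent. So every $a_ja_l$ lies in $\operatorname{span}(1,a_i)$, which is therefore a subalgebra. Using the third factor, so is $\operatorname{span}(1,b^i)$.

Let $\mathcal L$ be the vector space with formal basis $1,A_i,B^i,C$, with the form for which this basis is adapted. Let $\rho:\mathcal L\to E$ send the basis to $1,a_i,b^i,c$. It is injective on $\mathcal A=\operatorname{span}(1,A_i)$ and on $\mathcal B=\operatorname{span}(1,B^i)$, and we pull the matrix product back to these spaces. Then (M1) holds. Since $\mathcal A^\perp=\mathcal A$ and $\mathcal B^\perp=\mathcal B$, we also have:

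> $(*)$ A vector of $\mathcal L$ is determined by its image under $\rho$ together with its scalar products with $\mathcal A$. The same holds with $\mathcal B$ in place of $\mathcal A$.

### Step 3. The bimodule

If $p=0$, the algebras $\mathcal A=\mathcal B=\mathbb C$ act by scalars and there is nothing to construct. Assume $p\ge1$.

By (5) and $Y=0$, each $\rho(P^i_j)-b^ia_j$ is a scalar. Add a multiple of $1$ to $P^i_j$ so that $\rho(P^i_j)=b^ia_j$. Define a linear map $\pi:\mathcal B\otimes\mathcal A\to\mathcal L$ by

$$\pi(1\otimes\alpha)=\alpha,\qquad\pi(\beta\otimes1)=\beta,\qquad\pi(B^i\otimes A_j)=P^i_j.$$

It is onto, because $P^1_1\equiv C$ modulo $\mathcal A+\mathcal B$. For $v=\pi(\beta\otimes\alpha)$ we have

$$\rho(v)=\rho(\beta)\rho(\alpha),\qquad(v,\alpha')=(\beta,\alpha\alpha'),\qquad(\beta',v)=(\beta'\beta,\alpha). \tag{8}$$

For $\alpha=1$ or $\beta=1$ this holds because $\mathcal A$ and $\mathcal B$ are isotropic. For $B^i\otimes A_j$ it is the definition of $P^i_j$.

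By $(*)$ and (8), a tensor $\sum_s\beta_s\otimes\alpha_s$ lies in $\ker\pi$ if and only if

$$\sum_s\rho(\beta_s)\rho(\alpha_s)=0\quad\text{and}\quad\sum_s(\beta_s,\alpha_s\alpha')=0\ \text{ for all }\alpha'.$$

These conditions are preserved when each $\alpha_s$ is replaced by $\alpha_s\alpha$. So $\ker\pi$ is a right $\mathcal A$-submodule. By the other half of $(*)$, it is also a left $\mathcal B$-submodule. Hence $\mathcal L$ is a quotient bimodule of $\mathcal B\otimes\mathcal A$.

Axiom (M2) holds by the definition of $\pi$. Equations (8) give (M3) and $\rho(\beta v\alpha)=\rho(\beta)\rho(v)\rho(\alpha)$. Thus $\mathcal L$ is a weak $M$-structure, and $\rho$ extends to a non-degenerate representation of $U(\mathcal L)$ with $\rho(K)=k$.

### Step 4. $K$ is central

Compute in $U(\mathcal L)$ modulo the image of $\mathcal A$, a subspace stable under left multiplication by $\mathcal A$. By (1) and (M3),

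$$v\alpha\equiv(v,\alpha)C+(v,\alpha A_l)B^l.$$

Apply this to $v=C$ and $v=B^i$, and use (1) again:

$$\begin{aligned}
K\alpha&=C\alpha+A_i(B^i\alpha)\\
&\equiv\big\{(C,\alpha)+(B^i,\alpha)A_i\big\}C+\big\{(C,\alpha A_l)+(B^i,\alpha A_l)A_i\big\}B^l\\
&=\alpha C+\alpha A_lB^l=\alpha K.
\end{aligned}$$

So $[K,\alpha]$ is the image of some $\alpha'\in\mathcal A$. By Step 2, $\rho(\alpha')=[k,\rho(\alpha)]=0$. Hence $\alpha'=0$.

Reversing all products and exchanging $\mathcal A$ with $\mathcal B$ preserves the axioms and $K$. So the same argument gives $[K,\beta]=0$. Finally, $K$ commutes with $C=K-A_iB^i$. Thus $\mathcal L$ is an $M$-structure, and $(\mathcal L,\rho)$ gives the product $\circ$.

### Step 5. Uniqueness

Suppose a non-degenerate pair $(\mathcal L',\rho')$ also gives $\circ$. By Step 1,

$$\rho'(K')=k,\qquad\rho'(A'_i)\otimes\rho'(B'^i)=a_i\otimes b^i\ \text{ in }\bar E^{\otimes2}.$$

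Two expressions for a tensor, each with independent left factors and independent right factors, have the same length and differ by dual linear substitutions. So after a change of adapted basis, $\rho'(A'_i)=a_i$ and $\rho'(B'^i)=b^i$. Then also $\rho'(C')=c$.

Identify $\mathcal L'$ with $\mathcal L$ by these bases. The forms agree, and $\rho'=\rho$. The products on $\mathcal A$ and on $\mathcal B$ agree because $\rho$ is injective there. By $(*)$, the vector $v\alpha$ is determined by $\rho(v\alpha)=\rho(v)\rho(\alpha)$ and (M3), and likewise for $\beta v$. So the actions agree too. This proves Theorem 1. ∎

**Remark.** The spanning statement [OS2, Theorem 3.5] is immediate. In $U(\mathcal L)$ we have $\mathcal B\mathcal A\subset\mathcal L\subset\mathcal A\mathcal B+\mathbb CK$. So the elements $\alpha\beta K^s$ span a subalgebra containing $\mathcal L$, which must be all of $U(\mathcal L)$.

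## 4. The Yang–Baxter equation

Part (a) below is [OS2, Theorems 2.1 and 2.2], with essentially the original proof. The case of Lie brackets with a common invariant form goes back to [GS].

**Theorem 3.**

**(a)** *Let $x\bullet_\lambda y=xy+\lambda\,x\circ y$ be any pencil of bilinear products. Let $S_\lambda$ be invertible operators with $S_\lambda(x\bullet_\lambda y)=S_\lambda(x)S_\lambda(y)$. Then $r(u,v)=S_uS_v^{-1}/(u-v)$ satisfies*

$$(r(u,w)x)(r(u,v)y)-r(u,v)\big((r(v,w)x)y\big)-r(u,w)\big(x(r(w,v)y)\big)=0.$$

*For Lie brackets, in particular for commutators, this is the classical Yang–Baxter equation.*

**(b)** *For every compatible product on $\mathrm{Mat}_N$ there is such a family $S_\lambda$, rational in $\lambda$, with $S_0=\mathrm{id}$.*

*Proof.* (a) Put $f(\lambda)=(S_w^{-1}x)\bullet_\lambda(S_v^{-1}y)$. The left side equals

$$S_u\left(\frac{f(u)}{(u-v)(u-w)}+\frac{f(v)}{(v-u)(v-w)}+\frac{f(w)}{(w-u)(w-v)}\right).$$

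The expression in parentheses is a second divided difference of an affine function, so it vanishes.

(b) We use Tsen's theorem: every finite-dimensional central simple algebra over $F=\mathbb C(\lambda)$ is a matrix algebra over $F$ [GSz, §6.2].

Let $O\subset F$ be the ring of functions regular at $0$, and let $\Lambda$ be $\mathrm{Mat}_N(O)$ with the product $\bullet_\lambda$. By (2) and Step 2, it has unit $(1+\lambda k)^{-1}$. The two-sided multiplication map $\Lambda\otimes_O\Lambda\to\operatorname{End}_O\Lambda$ is bijective at $\lambda=0$ by (7), hence bijective over $F$. So $\Lambda\otimes_OF$ is central simple, and is therefore isomorphic to $\operatorname{End}_F(F^N)$.

The $\Lambda$-submodule generated by a basis of $F^N$ is finitely generated and torsion-free over the principal ideal domain $O$. It is thus free of rank $N$, and gives a homomorphism $S_\lambda:\Lambda\to\mathrm{Mat}_N(O)$. Its value $S_0$ is a unital endomorphism of $\mathrm{Mat}_N$, hence an automorphism. Replace $S_\lambda$ by $S_0^{-1}S_\lambda$. ∎

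## 5. Affine Dynkin quivers

Let $\mathcal L$ be a weak $M$-structure with semisimple algebras

$$\mathcal A=\bigoplus_{i\in I}\operatorname{End}V_i,\qquad\mathcal B=\bigoplus_{j\in J}\operatorname{End}V_j.$$

Decompose it into simple bimodules: $\mathcal L=\bigoplus_{e:i\to j}\operatorname{Hom}(V_i,V_j)$. This defines a quiver $Q$ on $I\sqcup J$, with all arrows from $I$ to $J$. The components $f_e$ of $1\in\mathcal L$ form a representation $X$ of $Q$, with dimension vector $d=(\dim V_s)$.

**Theorem 4** ([OS2, Theorems 4.1–4.3]).

**(a)** *The graph of $Q$ is an affine Dynkin diagram of type $A$, $D$ or $E$, and $d$ is its minimal positive imaginary root $\delta$.*

**(b)** *Write a $U(\mathcal L)$-module as $\bigoplus_IV_i\otimes N_i$ over $\mathcal A$ and as $\bigoplus_JV_j\otimes N_j$ over $\mathcal B$. The isomorphism between the two decompositions is $\sum_ef_e\otimes\phi_e$ for a representation $(N_s,\phi_e)$ of $Q$.*

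The minimality of $d$ is stated without proof in [OS2] and in [S, Remark 3.12]. We prove it by a dimension count in the style of Kac and Schofield [K1, Sc].

We use one standard fact about graphs [K2, Chapters 4–5]. Suppose a finite connected graph without loops has positive integer labels $d_s$ such that each $2d_s$ is the sum of the adjacent labels, counted with multiplicity. Then the graph is an affine $ADE$ diagram and $d=m\delta$ for an integer $m\ge1$. Moreover, the form $q(u)=\sum_su_s^2-\sum_{e:i\to j}u_iu_j$ is non-negative, and $q(\delta)=0$.

*Proof.* (a) An endomorphism of $X$ is a pair $(\alpha,\beta)$ with $\beta\cdot1=1\cdot\alpha$. So $\operatorname{End}X=\mathcal A\cap\mathcal B=\mathbb C$, and in particular $Q$ is connected.

By (M3) and the trace form, $\mathcal L/\mathcal A\cong\mathcal A^*\cong\mathcal A$ as right modules. Hence $\mathcal L\cong\mathcal A^{\oplus2}$ as a right module, and likewise $\mathcal L\cong\mathcal B^{\oplus2}$ as a left module. Comparing multiplicities shows that $2d_s$ is the sum of the adjacent labels. So $Q$ is affine and $d=m\delta$. It remains to show that $m=1$.

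The space $\operatorname{Rep}(\delta)$ of representations on the spaces $\mathbb C^{\delta_s}$ has dimension $n=\sum_{e:i\to j}\delta_i\delta_j=\sum_s\delta_s^2$. For $Z,Z'\in\operatorname{Rep}(\delta)$, consider

$$\partial_{Z,Z'}:\bigoplus_s\mathrm{Mat}_{\delta_s}\to\operatorname{Rep}(\delta),\qquad(g_s)\mapsto(g_jZ_e-Z'_eg_i)_{e:i\to j}.$$

This is a linear map between $n$-dimensional spaces. We claim it is invertible for generic $(Z,Z')$.

Count the triples $(Z,Z',g)$ with $g\neq0$, $\partial_{Z,Z'}g=0$ and prescribed $u_s=\dim\ker g_s$. The possible $g$ form a variety of dimension $n-\sum_su_s^2$. For fixed $g$, the expression $g_jZ_e-Z'_eg_i$ ranges over all maps that send $\ker g_i$ into $\operatorname{im}g_j$. Its vanishing therefore imposes $\delta_i\delta_j-u_iu_j$ independent conditions on $(Z_e,Z'_e)$. So the triples form a variety of dimension $2n-q(u)\le2n$. Since $g$ can be rescaled, the pairs $(Z,Z')$ that occur form a set of dimension less than $2n$. There are finitely many $u$, so the claim follows.

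Choose $Z_1,\dots,Z_m\in\operatorname{Rep}(\delta)$ with $\partial_{Z_a,Z_b}$ invertible whenever $a\ne b$. Consider the map

$$\prod_sGL(d_s)\times\operatorname{Rep}(\delta)^m\to\operatorname{Rep}(d)$$

given by direct sum followed by change of basis. Its differential at $(1,Z_1,\dots,Z_m)$ is onto: the second factor supplies the diagonal blocks, and the maps $\partial_{Z_a,Z_b}$ supply the others. So its image is Zariski dense.

The condition $\operatorname{End}=\mathbb C$ is Zariski open and holds at $X$. Hence it holds for some direct sum of $m$ non-zero representations. This forces $m=1$.

(b) Using the two decompositions, the representation is a bimodule map

$$\rho:\mathcal L\to\bigoplus_{i,j}\operatorname{Hom}(V_i,V_j)\otimes\operatorname{Hom}(N_i,N_j).$$

By Schur's lemma, on the summand indexed by $e$ it has the form $h\mapsto h\otimes\phi_e$. So the identity map $\rho(1)$ equals $\sum_ef_e\otimes\phi_e$. ∎
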